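\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[Rank one over the $\Z_2$-extension of $\Q$]{Quadratic twists with rank one and infinite Tate--Shafarevich group over the $\Z_2$-extension of $\Q$: a proof modulo $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

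\begin{abstract}
Let $E$ be the curve $y^2+y=x^3+2$, and let $\Q_n$ be the $n$-th layer of the cyclotomic $\Z_2$-extension $\Q_\infty/\Q$. Deng and Li proved that certain quadratic twists $E^{(pq)}$ have analytic and algebraic rank one over $\Q_n$ for all $n\geq1$, and an infinite Tate--Shafarevich group over $\Q_\infty$. We give a short proof. All the required non-vanishing follows from the parities of a few modular symbols of $E$ and from the indivisibility by $2$ of one Heegner point, and we verify these facts by hand. The proof needs neither their class number hypothesis nor their quadratic residue hypothesis, so it applies to infinitely many twists.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Fix a prime $p$. This paper concerns the following problem, which combines two questions of Deng and Li \cite{DL}.

\begin{ques}\label{ques}
Can infinitely many quadratic twists of one elliptic curve over $\Q$ keep rank one along a fixed infinite tower of number fields, while the $p$-parts of their Tate--Shafarevich groups grow without bound?
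\end{ques}

For a single curve, such growth occurs in the cyclotomic $\Z_p$-extension at a supersingular prime. Kurihara \cite{Ku} determined it for odd $p$ when $p$ does not divide the algebraic central $L$-value, a case in which the rank stays zero. Kurihara and Otsuki \cite{KO} studied $p=2$, where the root number may become $-1$ in the first layer.

For families, Deng and Li \cite{DL} found quadratic twists of a curve of conductor $243$ with the behaviour required in Question \ref{ques} for $p=2$. Their twists must satisfy a class number condition, and they support the infinitude of the family by the Cohen--Lenstra heuristic. Adachi \cite{Ad1,Ad2} has since described how the signed $2$-adic Iwasawa invariants vary under quadratic twists, for curves of squarefree conductor. Our purpose is to give a simpler proof of the theorem of Deng and Li.

\subsection{Main Results}
Throughout, $E$ is the elliptic curve
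\[E:\ y^2+y=x^3+2,\]
$f=\sum a_ne^{2\pi inz}$ is its newform, and $E^{(d)}$ is its twist by $\Q(\sqrt d)$. We write $\Q_n$ for the subfield of degree $2^n$ of the cyclotomic $\Z_2$-extension $\Q_\infty/\Q$. The \emph{$2$-rank} of a $2$-primary abelian group $B$ is $\dim_{\F_2}B[2]$. For finite $B$ it equals $\dim_{\F_2}B/2B$.

\begin{thm}\label{main}
Let $m\equiv1\pmod 4$ be a positive squarefree integer such that $a_\ell$ is odd for every prime $\ell\mid m$. Then:
\begin{enumerate}
\item[(i)] $L(E^{(m)},1)\neq0$ and $\rank E^{(m)}(\Q)=0$.
\item[(ii)] For every $n\geq1$,
\[\ord_{s=1}L(E^{(m)}/\Q_n,s)=\rank E^{(m)}(\Q_n)=1.\]
\item[(iii)] The $2$-primary part of $\Sha(E^{(m)}/\Q_\infty)=\varinjlim_n\Sha(E^{(m)}/\Q_n)$ has infinite $2$-rank, and hence infinite order.
\end{enumerate}
\end{thm}

The main theorem of Deng and Li \cite[Theorem 1.3]{DL} is the special case $m=pq$, where $p\equiv q\equiv7\pmod{12}$ are distinct primes with $a_p$ and $a_q$ odd, subject to the further conditions
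\begin{equation}\label{extra}
\Big(\frac{-2p}{q}\Big)=1,\qquad 3\nmid h(-q)h(-6pq).
\end{equation}
Here $h(d)$ is the class number of $\Q(\sqrt d)$.

For a prime $\ell>3$, the coefficient $a_\ell$ is odd exactly when the $2$-division polynomial $4x^3+9$ has no root modulo $\ell$. By the Chebotarev density theorem there are infinitely many such primes. The product of two of them in the same class modulo $4$ is an admissible $m$. Thus Theorem \ref{main} answers Question \ref{ques} for $p=2$.

\subsection{Idea for the Proofs}
Let $\psi_1$ be the quadratic character of $\Q_1=\Q(\sqrt2)$. As in \cite{DL}, the work lies in proving two analytic statements:
\begin{itemize}
\item[(A)] $L(E^{(m)},\psi,1)\neq0$ for every finite order character $\psi\neq\psi_1$ of $\Gal(\Q_\infty/\Q)$;
\item[(B)] $L(E^{(2m)},s)$ has a simple zero at $s=1$.
\end{itemize}

Deng and Li prove (A) by computing the exact $2$-adic valuation of each $L$-value. They use the $\mu$- and $\lambda$-invariants of Mazur--Tate elements, numerically computed modular symbols, and an appendix of congruences modulo $4$ for the characters of order $8$. We compute no valuations of $L$-values. The modular symbol of $E^{(m)}$ is, up to a constant, an integer-valued function $S_m$ satisfying
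\[S_m(r)+S_m(r+\tfrac12)=-S_m(4r).\]
If $\psi$ has order $2^n$ and $L(E^{(m)},\psi,1)=0$, then the two terms on the left are equal whenever $r$ has denominator $2^{n+2}$. Hence $S_m(4r)=-2S_m(r)$ for these $r$. For every $n\geq2$, including $n=3$, this is incompatible with the values of $S_m$ modulo $2$. The comparison modulo $2$ between twisted and untwisted symbols is taken from \cite{DL}; see also \cite{Zh,Ad1}. Using the three-term relation to move up the tower goes back to Kurihara \cite{Ku} and Pollack \cite{Po}.

For (B), Deng and Li apply a criterion of Kriz and Li \cite{KL} at the Eisenstein prime $3$. That criterion rests on the $p$-adic Waldspurger formula of \cite{BDP}, and it is the source of \eqref{extra}. We use Heegner points of $E$ itself over the fixed field $K=\Q(\sqrt{-2})$. The point of conductor $1$ can be written down, and it is not divisible by $2$. The norm relations then show that the point attached to $K(\sqrt{2m})$ has infinite order. This kind of argument descends from Birch's lemma \cite{Bi} and its generalization in \cite{CLTZ}. Kriz and Li also have a theorem modulo $2$ on twists by primes with odd $a_\ell$ \cite{KL}, but it requires $2$ to split in $K$. One could also remove \eqref{extra} by combining \cite[Proposition 5.3]{DL} with the much deeper $2$-converse theorem announced in \cite{OA}, which we do not use.

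The passage from (A) and (B) to Theorem \ref{main} follows \cite{DL}, and we claim nothing new there. It uses the general results collected in Theorem \ref{known}. For the equivariant Coates--Wiles theorem, whose proof is sketched in \cite[Appendix B]{DL}, we quote the published version. We use the Gross--Zagier formula in its form for ring class characters, whereas \cite{DL} uses the trivial character.

\subsection{Layout of the Paper}
Section \ref{s2} states the general results we quote and gives an explicit modular parametrization of $E$. Section \ref{s3} computes the necessary modular symbols. Section \ref{s4} proves (A). Section \ref{s5} proves (B) and Theorem \ref{main}.

\section{Notation and Preliminaries}\label{s2}

\subsection{General Setting}
From now on $q=e^{2\pi iz}$ and $\omega=e^{2\pi i/3}$. With $X=x$ and $Y=y-1$, our curve is
\[E:\ Y^2+3Y=X^3.\]
Let $\Omega$ be the least positive real period of $dX/(2Y+3)$. The curve $E$ is 243B1 in \cite{Cr}; it has conductor $243$, and $L(E,1)=\Omega/3$. So its root number is $+1$, and the involution $W:z\mapsto-1/(243z)$ multiplies $f(z)\,dz$ by $-1$. Since $E$ has complex multiplication by $\Z[\omega]$ and additive reduction at $3$, we have $a_n=0$ unless $n\equiv1\pmod3$. In particular
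\begin{equation}\label{cm}
a_2=0,\qquad f(z+\tfrac13)=\omega f(z).
\end{equation}

We fix $m$ as in Theorem \ref{main}, and let $\chi$ be the even Dirichlet character of conductor $m$ attached to $\Q(\sqrt m)$. Every prime factor of $m$ is $\equiv1\pmod 3$. Hence the root number of $E^{(2m)}$ is $(\chi\psi_1)(-243)=\big(\frac{8m}{3}\big)=-1$, and
\begin{equation}\label{sign}
L(E^{(m)},\psi_1,1)=L(E^{(2m)},1)=0.
\end{equation}

\subsection{General Theorems on Ranks and Selmer Groups}

\begin{thm}\label{known}
Let $A$ be an elliptic curve over $\Q$.
\begin{enumerate}
\item[(1)] {\rm(Gross--Zagier \cite{GZ}, Kolyvagin \cite{Ko}.)} If $L(A,s)$ has a simple zero at $s=1$, then $A(\Q)$ has rank one.
\item[(2)] {\rm(Kato \cite[Corollary 14.3]{Ka}; for CM curves see also \cite{CW,Ru}.)} Let $F/\Q$ be a finite abelian extension and $\psi$ a character of $\Gal(F/\Q)$. If $L(A,\psi,1)\neq0$, then the $\psi$-eigenspace of $A(F)\otimes\C$ is zero.
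\item[(3)] {\rm(Schneider; see \cite[Theorem 1.7]{Gr}.)} If $A$ has good supersingular reduction at $2$, then the Pontryagin dual of $\Sel_{2^\infty}(A/\Q_\infty)$ has rank at least one over $\Z_2[[\Gal(\Q_\infty/\Q)]]$.
\end{enumerate}
\end{thm}

\subsection{An Explicit Modular Parametrization}
Write $\eta_d=\eta(dz)$, where $\eta$ is Dedekind's function, and put
\[u=\Big(\frac{\eta_9}{\eta_{27}}\Big)^4,\qquad v=3+\Big(\frac{\eta_3}{\eta_{27}}\Big)^3,\qquad w=\frac{\eta_9\eta_{27}}{\eta_3\eta_{81}},\qquad t=\frac{w(u+3-v)}{3}.\]
Dasgupta and Voight \cite{DV} use $w$ to parametrize another curve of conductor $243$.

\begin{lem}\label{param}
The pair $(X,Y)=(t,u)$ defines a morphism $\varphi:X_0(243)\to E$ over $\Q$ with $\varphi(\infty)=O$ and $\varphi^*\big(dX/(2Y+3)\big)=-2\pi if(z)\,dz$.
\end{lem}

\begin{proof}
By Ligozat's criterion \cite{Li}, $\prod_{d\mid N}\eta_d^{r_d}$ is a function on $X_0(N)$ defined over $\Q$ if $\sum r_d=0$, the product $\prod d^{r_d}$ is a square, and $24$ divides both $\sum dr_d$ and $\sum(N/d)r_d$. For $N=243$ this applies to $u$, $v-3$ and $w$, the two sums being $(-72,72)$, $(-72,216)$ and $(-48,-48)$.

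We use Ramanujan's classical cubic identities \cite[Chapter 20, Entry 1(iv)]{Be} (see also \cite{BBG}):
\[\Big(3+\frac{\eta(\tau/3)^3}{\eta(3\tau)^3}\Big)^3=27+\frac{\eta(\tau)^{12}}{\eta(3\tau)^{12}},\qquad
\Big(1+9\frac{\eta(9\tau)^3}{\eta(\tau)^3}\Big)^3=1+27\frac{\eta(3\tau)^{12}}{\eta(\tau)^{12}}.\]
At $\tau=9z$ they read $v^3=u^3+27=u^3(1+9\eta_{81}^3/\eta_9^3)^3$. Taking cube roots and comparing leading coefficients gives $v-u=9u\,\eta_{81}^3/\eta_9^3$. Since $u^3+3^3-v^3=0$, we get
\[(u+3-v)^3=3(u+3)(v-u)(v-3)=27u(u+3)/w^3,\]
that is, $t^3=u^2+3u$. So $\varphi$ is a morphism to $E$ over $\Q$.

We have $t=q^{-2}+\cdots$ and $u=q^{-3}+\cdots$. Hence $\varphi(\infty)=O$ and $dt/(2u+3)=(-q+\cdots)\,dq/q$. By Eichler--Shimura theory and multiplicity one, this differential is a multiple of $f\,dq/q$, so it equals $-f\,dq/q$.
\end{proof}

\section{Modular Symbols of $E$}\label{s3}

In this section we obtain the few values of modular symbols that we need, using only the Hecke operator at $2$ and the symmetries of $f$.

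\subsection{Basic Relations}
For $r\in\Q/\Z$ put
\[I(r)=\frac{2\pi i}{L(E,1)}\int_{i\infty}^rf(z)\,dz,\qquad S(r)=I(r)+I(-r).\]
Then $I(0)=1$ and $I(-r)=\overline{I(r)}$, and \eqref{cm} gives $I(r+\frac13)=\omega I(r)$.

If the denominator of $r$ is prime to $3$, then $S(r)$ is an integer. Indeed, the cusp $r$ is then $\Gamma_0(243)$-equivalent to $0$, so $(I(r)-1)\Omega/3$ is a period of $E$ by Lemma \ref{param}. Adding its complex conjugate gives $(S(r)-2)\Omega/3\in\Z\Omega$.

For a prime $\ell\neq3$, the equation $T_\ell f=a_\ell f$ gives \cite[\S I.4]{MTT}
\begin{equation}\label{hecke}
\sum_{b\bmod\ell}I\Big(r+\frac b\ell\Big)=a_\ell I(\ell r)-I(\ell^2r).
\end{equation}
For $\ell=2$ this is
\begin{equation}\label{three}
I(r)+I(r+\tfrac12)=-I(4r).
\end{equation}
Both relations also hold for $S$.

\begin{lem}\label{sym}
\leavevmode
\begin{enumerate}
\item[(1)] If $a,b,M$ are integers with $M\geq1$ and $243ab\equiv-1\pmod M$, then $I(a/M)=I(b/M)$.
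\item[(2)] If $r\in\frac19\Z$ and $n\neq0,81$ is an integer, then
\[I\Big(r+\frac1{n-81}\Big)-I(r)=\omega\Big(I\Big(r+\frac1n\Big)-I(r)\Big).\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $243ab+1=cM$. The transformation $\left(\begin{smallmatrix}c&b\\243a&M\end{smallmatrix}\right)\circ W$ multiplies $f(z)\,dz$ by $-1$. It sends $\infty$ to $b/M$ and $a/M$ to $\infty$.

(2) The matrix
\[g_r=\begin{pmatrix}1-81r&81r^2\\-81&1+81r\end{pmatrix}\in\mathrm{SL}_2(\Z)\]
fixes $r$ and sends $r+\frac1n$ to $r+\frac1{n-81}$. It suffices to show that it multiplies $f(z)\,dz$ by $\omega$. For $r=0$ this follows from \eqref{cm}, because $g_0$ is the conjugate of $z\mapsto z+\frac13$ by $W$. In general $g_rg_0^{-1}$ has lower left entry $81^2r$, so it lies in $\Gamma_0(243)$.
\end{proof}

\subsection{The Denominators $4$ and $32$}

\begin{prop}\label{values}
We have $S(\frac14)=-1$ and $S(\frac7{32})+S(\frac{11}{32})=-5$.
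\end{prop}

\begin{proof}
Taking $r=0,\frac14,\frac18$ in \eqref{three} gives
\[I(\tfrac12)=-2,\qquad S(\tfrac14)=-1,\qquad I(\tfrac18)+I(\tfrac58)=2.\]
In particular $I(\frac14)=\omega+\delta$ with $\bar\delta=-\delta$. Lemma \ref{sym}(1) gives $I(\frac18)=I(\frac58)=1$ and $I(\frac25)=I(-\frac15)$. We now apply Lemma \ref{sym}(2) at three values of $r$.

For $r=\frac19$ and $n=72$, it gives $I(0)-I(\frac19)=\omega\big(I(\frac18)-I(\frac19)\big)$. So $I(\frac19)=1$, and $I(\frac29)=\omega I(-\frac19)=\omega$.

For $r=\frac29$, note that
\[\tfrac14=\tfrac29+\tfrac1{36},\qquad\tfrac15=\tfrac29+\tfrac1{36-81},\qquad\tfrac7{32}=\tfrac29+\tfrac1{36-4\cdot81}.\]
Since $\omega^4=\omega$, we get $I(\frac7{32})=I(\frac15)=\omega+\omega\delta$. Hence $I(\frac25)=\bar\omega(1-\delta)$.

For $r=\frac13$ and $n=96$, we have $I(\frac13)=\omega$, so $I(\frac25)-\omega=\omega\big(I(\frac{11}{32})-\omega\big)$. Thus $I(\frac{11}{32})=2\omega-1-\omega\delta$.

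Therefore $I(\frac7{32})+I(\frac{11}{32})=3\omega-1$, and twice the real part of this is $-5$.
\end{proof}

This agrees with the numerical values in \cite[Lemma 4.7]{DL}, whose symbol $\mathcal S$ is related to ours by $S=6\mathcal S+2$.

\section{Non-Vanishing of Twisted $L$-Values}\label{s4}

In this section we transfer the parities in Proposition \ref{values} to $E^{(m)}$ and deduce (A).

\subsection{Twisted Symbols Modulo $2$}
For $r\in\Z[\frac12]/\Z$ define
\[S_m(r)=\sum_{b\in(\Z/m\Z)^\times}\chi(b)\,S\Big(r+\frac bm\Big)\in\Z.\]
Since $\chi(-1)=\chi(4)=1$, we have $S_m(-r)=S_m(r)$, and \eqref{three} gives
\begin{equation}\label{threem}
S_m(r)+S_m(r+\tfrac12)=-S_m(4r).
\end{equation}
For $k\geq1$, let $R_k=\{a/2^k:a\text{ odd}\}\subset\Q/\Z$.

\begin{lem}\label{parity}
The function $S_m$ takes both odd and even values on $R_5$. It takes an odd value on $R_k$ for $k=2$ and for every $k\geq4$.
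\end{lem}

\begin{proof}
For a function $G$ on $\Q/\Z$ and a prime $\ell\mid m$, put
\[(\sigma_\ell G)(r)=G(\ell r),\qquad(D_\ell G)(r)=\sum_{b=1}^{\ell-1}G\Big(r+\frac b\ell\Big).\]
By \eqref{hecke}, $D_\ell S=(a_\ell\sigma_\ell-\sigma_\ell^2-1)S$. Moreover $D_\ell$ commutes with $\sigma_{\ell'}$ for $\ell'\neq\ell$. As $\chi(b)$ and $a_\ell$ are odd, the Chinese remainder theorem gives, on each $R_k$,
\[S_m\equiv\Big(\prod_{\ell\mid m}D_\ell\Big)S\equiv US\pmod2,\qquad U=\prod_{\ell\mid m}(1+\sigma_\ell+\sigma_\ell^2).\]
On functions $R_k\to\F_2$ we have $\sigma_\ell^{2^k}=1$, so $U^{2^k}=\prod(1+1+1)=1$. Thus $U$ is invertible, and it fixes the constant functions. By Proposition \ref{values}, $S$ modulo $2$ is the constant $1$ on $R_2$ and is not constant on $R_5$. The same therefore holds for $S_m$.

Finally, \eqref{threem} shows that an odd value on $R_k$ forces an odd value on $R_{k+2}$. Starting from $k=2$ and $k=5$, we reach every $k\geq4$.
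\end{proof}

\subsection{Relation with $L$-Functions}
For an even primitive Dirichlet character $\rho$ modulo $M$, with Gauss sum $g(\rho)$, Birch's formula \cite[\S I.8]{MTT} reads
\[\sum_{a\bmod M}\bar\rho(a)S(a/M)=2g(\bar\rho)\,L(E,\rho,1)/L(E,1).\]
Take $\rho=\chi\psi$, where $\psi$ is even and primitive modulo $2^k$ with $k\geq0$. By the Chinese remainder theorem,
\begin{equation}\label{birch}
L(E^{(m)},\psi,1)=0\iff\sum_{a\bmod2^k}\bar\psi(a)\,S_m(a/2^k)=0.
\end{equation}

\begin{thm}\label{thmA}
If $\psi\neq\psi_1$ is a finite order character of $\Gal(\Q_\infty/\Q)$, then $L(E^{(m)},\psi,1)\neq0$.
\end{thm}

\begin{proof}
By \eqref{threem} and Lemma \ref{parity}, $S_m(0)=-2S_m(\frac14)\neq0$. This settles the trivial character. Also, \eqref{sign} and \eqref{birch} give $S_m(\frac18)=S_m(\frac38)$, so $S_m$ is constant on $R_3$.

Suppose that $\psi$ has order $2^n$ with $n\geq2$, and that $L(E^{(m)},\psi,1)=0$. Then $\psi$ is even of conductor $2^{n+2}$, and $\zeta=\bar\psi(5)$ is a primitive $2^n$-th root of unity. The elements of $R_{n+2}$ are $\pm r_j$ with $r_j=5^j/2^{n+2}$ and $0\leq j<2^n$. We have $r_{j+2^{n-1}}=r_j+\frac12$ and $\zeta^{2^{n-1}}=-1$. So \eqref{birch} becomes
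\[\sum_{0\leq j<2^{n-1}}\big(S_m(r_j)-S_m(r_j+\tfrac12)\big)\zeta^j=0.\]
These powers of $\zeta$ are linearly independent over $\Q$. Hence $S_m(r)=S_m(r+\frac12)$ on $R_{n+2}$, and \eqref{threem} gives
\[S_m(4r)=-2S_m(r)\qquad\text{for all }r\in R_{n+2}.\]
Thus $S_m$ takes only even values on $R_n$, so $n=3$ by Lemma \ref{parity}. But $S_m$ is constant on $R_3$, so the same identity makes it constant on $R_5$. This contradicts Lemma \ref{parity}.
\end{proof}

\section{Rank-One Twists}\label{s5}

In this section we prove (B) using Heegner points over $K=\Q(\sqrt{-2})$, and then deduce the main theorem.

\subsection{Heegner Points over $\Q(\sqrt{-2})$}
The ring $\cO_K$ has class number one and unit group $\{\pm1\}$. Put $\varpi=\sqrt{-2}$ and $\alpha=1+\varpi$. Then $3=\alpha\bar\alpha$ splits in $K$. For a positive integer $c$ prime to $3$, let $\cO_c=\Z+c\cO_K$, let $H_c$ be its ring class field, and let $\mathfrak n_c=\bar\alpha^5\cO_K\cap\cO_c$. The isogeny $\C/\cO_c\to\C/\mathfrak n_c^{-1}$ defines a point $x_c\in X_0(243)(H_c)$. Put $P_c=\varphi(x_c)\in E(H_c)$, and note that $H_1=K$. We recall two standard facts.

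\smallskip
\noindent\emph{The norm relation} \cite[Proposition 3.10]{Da}. Let $\ell\nmid3c$ be a prime, and let $e_\ell$ be $0$, $1$ or $2$ according as $\ell$ is inert, ramified or split in $K$. Then $a_\ell P_c-\Tr_{H_{c\ell}/H_c}P_{c\ell}$ is a sum of $e_\ell$ conjugates of $P_c$ over $K$. Consequently
\begin{equation}\label{norm}
\Tr_{H_{c\ell}/K}P_{c\ell}=(a_\ell-e_\ell)\Tr_{H_c/K}P_c.
\end{equation}

\noindent\emph{The Gross--Zagier formula} \cite{GZ,YZZ}, in the form \cite[Theorem 1.1]{CST}. Let $\xi$ be a primitive ring class character of $K$ of conductor $c$. Since $3$ splits in $K$ and $3\nmid c$, the derivative $L'(E/K,\xi,1)$ is a positive multiple of the N\'eron--Tate height of
\[P_\xi=\sum_{\sigma\in\Gal(H_c/K)}\xi(\sigma)P_c^\sigma.\]

\begin{lem}\label{point}
We have $P_1=(-\varpi\alpha,-\alpha^2)$, and $P_1\notin2E(K)$.
\end{lem}

\begin{proof}
Represent $x_1$ by a point $z$ of the upper half plane, so that $P_1=(t(z),u(z))$ with $t(z),u(z)\in K$. The lattice $\Lambda=\Z z+\Z$ satisfies $\Z z+3^{-j}\Z=\bar\alpha^{-j}\Lambda$ for $0\leq j\leq5$. Equivalently, $\Z\,3^jz+\Z=\alpha^j\Lambda$. As a function of lattices, $\Delta=\eta^{24}$ is homogeneous of degree $-12$. Hence
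\[u(z)^6=\frac{\Delta(9z)}{\Delta(27z)}=\frac{\Delta(\alpha^2\Lambda)}{\Delta(\alpha^3\Lambda)}=\alpha^{12}.\]
So $u(z)=\pm\alpha^2$, and $t(z)^3=u(z)^2+3u(z)=\alpha^3(\alpha\pm\bar\alpha)$. Now $\alpha+\bar\alpha=2$ is not a cube in $K$, while $\alpha-\bar\alpha=-\varpi^3$. This gives the stated coordinates.

The duplication formula on $E$ is $X\mapsto(X^4-18X)/(4X^3+9)$. So if $P_1=2Q$, the $X$-coordinate of $Q$ is a root of
\[X^4+4\varpi\alpha X^3-18X+9\varpi\alpha.\]
This polynomial is Eisenstein at $\varpi$, so it has no root in $K$.
\end{proof}

\subsection{The Analytic Rank of $E^{(2m)}$}

\begin{thm}\label{thmB}
The function $L(E^{(2m)},s)$ has a simple zero at $s=1$.
\end{thm}

\begin{proof}
Let $M=K(\sqrt{2m})$, and let $\xi$ be the quadratic character of $M/K$. The quadratic subfields of $M$ have discriminants $-8$, $8m$ and $-4m$. Since $(8m)(-4m)$ is the discriminant of $\cO_{2m}$, genus theory gives $M\subset H_{2m}$. By the conductor--discriminant formula, the conductor of $\xi$ has norm $8\cdot8m\cdot4m/8^2=(2m)^2$. Thus $\xi$ is a primitive ring class character of conductor $2m$, and
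\begin{equation}\label{factor}
L(E/K,\xi,s)=L(E^{(2m)},s)\,L(E^{(-m)},s).
\end{equation}

Let $Z=\Tr_{H_{2m}/M}P_{2m}$, and let $Z'$ be its conjugate over $K$. Then $P_\xi=Z-Z'$, while \eqref{norm} gives
\[Z+Z'=kP_1,\qquad k=\prod_{\ell\mid2m}(a_\ell-e_\ell).\]
The factor at $2$ is $-1$. For $\ell\mid m$, $a_\ell$ is odd and $e_\ell$ is even. So $k$ is odd.

Suppose that $P_\xi$ has finite order $d$. The irreducible cubic $4X^3+9$ has no root in the quartic field $M$, so $E(M)[2]=0$ and $d$ is odd. From $dZ=dZ'$ we get $dZ\in E(K)$ and $dkP_1=2dZ\in2E(K)$. As $dk$ is odd, this contradicts Lemma \ref{point}.

Hence $P_\xi$ has infinite order, and $L'(E/K,\xi,1)\neq0$ by the Gross--Zagier formula. By \eqref{sign} and \eqref{factor}, this derivative equals $L'(E^{(2m)},1)L(E^{(-m)},1)$.
\end{proof}

\subsection{Proof of the Main Theorem}
Put $A=E^{(m)}$. For $n\geq0$ we have
\[L(A/\Q_n,s)=\prod_\psi L(A,\psi,s),\qquad A(\Q_n)\otimes\C=\bigoplus_\psi\big(A(\Q_n)\otimes\C\big)^\psi,\]
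where $\psi$ runs over the characters of $\Gal(\Q_n/\Q)$. For $\psi\neq\psi_1$, the $L$-factor is nonzero at $s=1$ by Theorem \ref{thmA}, and the eigenspace vanishes by Theorem \ref{known}(2). The character $\psi_1$ occurs exactly when $n\geq1$. Its $L$-factor is $L(E^{(2m)},s)$, which has a simple zero by Theorem \ref{thmB}. Its eigenspace is $E^{(2m)}(\Q)\otimes\C$, which has dimension one by Theorem \ref{known}(1). This proves (i) and (ii).

For (iii), consider the exact sequence
\[0\to A(\Q_\infty)\otimes\Q_2/\Z_2\to\Sel_{2^\infty}(A/\Q_\infty)\to\Sha(A/\Q_\infty)[2^\infty]\to0.\]
By (ii), $A(\Q_\infty)/A(\Q_1)$ is a torsion group. So the first term is a quotient of $A(\Q_1)\otimes\Q_2/\Z_2\simeq\Q_2/\Z_2$. If $\Sha(A/\Q_\infty)[2]$ were finite, the Selmer group would therefore have finite $2$-torsion. By Nakayama's lemma its dual would be finitely generated over $\Z_2$, and hence of rank zero over $\Z_2[[\Gal(\Q_\infty/\Q)]]$. But $A$ has good supersingular reduction at $2$, because $a_2=0$ and $m\equiv1\pmod4$. This contradicts Theorem \ref{known}(3), and Theorem \ref{main} follows. \qed

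\end{document}
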